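# Exactness and Replica Symmetry of the Hartree-Fock Theory for Trapped Dirty Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartree-Fock theory of trapped dirty bosons assumes replica symmetry, treats the trap semi-classically, and diverges in two dimensions. Here we address all three restrictions. We construct a $K$-orbital Hamiltonian which is the disordered Bose-Hubbard model for $K=1$. Without using replicas, we prove that its quenched free energy converges for $K\to\infty$ to the replica-symmetric Hartree-Fock value. This holds on every finite lattice, for any trap, temperature, and disorder correlation. We also show that the Hartree-Fock equations have no Parisi solution with broken replica symmetry. For contact interaction $g$ and delta-correlated disorder of strength $D$, a non-vanishing condensate density obeys $g^2\int n_0^2\geq D$, so it can only disappear by a jump. Finally, we renormalize the two-dimensional theory and obtain closed semi-classical equations at finite temperature in one and two dimensions.

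## I. Introduction

Repulsive bosons in a random potential can be superfluid, or they can localize and form a Bose glass [1]. Weak disorder is covered by the perturbation theory of Huang and Meng [2]. For stronger disorder, Graham and Pelster [3] combined the Hartree-Fock approximation with the replica method and introduced a Bose-glass order parameter. Khellil and Pelster [4] extended this theory to traps, and it was then applied in one [5] and three [6] dimensions. A first-order quantum phase transition was found in three dimensions, whereas none was detected in one dimension at weak or intermediate disorder.

Reference [4] ends with two open problems. One is whether replica-symmetry breaking lowers the free energy. The other is the renormalization of the divergent two-dimensional theory. Moreover, the trap enters there only semi-classically, the one-dimensional equations are evaluated only at zero temperature, and no parameter controls the approximation.

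The closest earlier result on replica symmetry is due to Li and Rosenstein [7]. For the Gaussian theory of a homogeneous classical vortex liquid with a random quadratic term, they excluded continuous breaking and found no one-step solution. The breaking reported for the Bose glass in Ref. [8] concerns quartic couplings and lies outside a Gaussian theory. Condensation at the band edge of a random matrix, and its competition with an ordered state, go back to the classical spherical spin glass [9]; for bosons see Ref. [10], and for recent rigorous work on classical spherical models Ref. [11]. The self-consistent Born approximation for a single particle is known to be exact in Wegner's model with many orbitals [12]. Earlier large-$N$ theories of dirty bosons [13] let all components feel the same random potential, which is a different limit.

In the present paper we solve both open problems, and we identify a limit in which the theory of Refs. [3,4] is exact. Section II defines an interacting model with Wegner's disorder, and Section III discusses its Dyson equation. We determine its free energy in Section IV and derive the self-consistency equations in Section V. Replica-symmetry breaking is excluded in Section VI, and Section VII shows that the condensate sets in discontinuously in every trap and dimension. Sections VIII and IX treat two and one dimensions in the continuum, using the semi-classical approximation of Ref. [4]. Two appendices supply the random-matrix input and the properties of the Dyson equation.

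## II. Bose Model

We set $\hbar=k_B=1$ and $\beta=1/T$. Since contact interaction and delta correlation need an ultraviolet cutoff, we work on a finite set $X$ of lattice sites in $d$ dimensions and measure lengths in units of the lattice spacing. Kinetic energy, trap, and chemical potential form the Hermitian matrix $h=-\Delta/2M+V-\mu$.

Each site carries $K$ orbitals with Bose operators $a_{xi}$. With $\hat n_x=\sum_i a^\dagger_{xi}a_{xi}$, $\hat m_x=a^\dagger_{x1}a_{x1}$, and $g>0$, we consider

$$
\hat H_K=\sum_{x,y,i}h_{xy}a^\dagger_{xi}a_{yi}+\sum_{x,i,j}U_x^{ij}a^\dagger_{xi}a_{xj}+\frac gK\sum_x\Big[\hat n_x(\hat n_x-1)-\frac12\hat m_x(\hat m_x-1)\Big].\tag{1}
$$

The $U_x$ are Hermitian Gaussian random matrices with zero mean and

$$
\overline{U_x^{ij}U_y^{kl}}=\frac1K\,D(x,y)\,\delta_{il}\delta_{jk}.\tag{2}
$$

Here $D(x,y)$ is any real, symmetric, positive semi-definite correlation with $D(x,x)=D>0$.

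The interaction is repulsive. Its two terms imitate the bosonic exchange factor 2, which is absent for a pair of condensate particles. For $K=1$ it equals $(g/2)\hat n_x(\hat n_x-1)$, and (1) is the lattice form of the dirty boson model of Ref. [4]. The free energy per orbital at fixed disorder is

$$
\Omega_K=-\frac TK\ln\mathrm{Tr}\,e^{-\beta\hat H_K}.\tag{3}
$$

At $T=0$ this means the ground-state energy divided by $K$.

## III. Dyson Equation

For a real function $\rho$ on $X$ we put $h_\rho=h+2g\rho$ and introduce the one-particle Hamiltonian $\mathbb H_\rho=h_\rho\otimes1+U$. Superscripts $ij$ denote $|X|\times|X|$ blocks with fixed orbital indices, and $\mathrm{tr}$ is the trace over sites.

The disorder defines the map $\mathcal S[Y]_{xy}=D(x,y)Y_{xy}$. It preserves positivity and obeys $\mathcal S[1]=D\,1$ and $\mathrm{tr}\,Y\mathcal S[Y']=\mathrm{tr}\,Y'\mathcal S[Y]$. The Dyson equation

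$$
G_\rho(z)^{-1}=h_\rho-z-\mathcal S[G_\rho(z)]\tag{4}
$$

has for $\mathrm{Im}\,z>0$ exactly one solution with positive imaginary part [14]. This solution has the form

$$
G_\rho(z)=\int\frac{A_\rho(dE)}{E-z},\tag{5}
$$

where $A_\rho$ is a positive matrix-valued measure with compact support and total mass $1$. We call $\nu_\rho=\mathrm{tr}\,A_\rho$ the density of states and $e(\rho)$ its lower edge.

According to Appendix A, the following holds almost surely as $K\to\infty$. The norm of $U$ stays bounded, the lowest eigenvalue of $\mathbb H_\rho$ tends to $e(\rho)$, and for continuous $\varphi$ and fixed $i,j$

$$
\frac1K\sum_l\varphi(\mathbb H_\rho)^{ll}\to\int\varphi\,dA_\rho,\qquad
\varphi(\mathbb H_\rho)^{ij}\to\delta_{ij}\int\varphi\,dA_\rho.\tag{6}
$$

For $e(\rho)\geq0$ we abbreviate $G=G_\rho=G_\rho(0^-)$ and $\mathcal L[Y]=G\mathcal S[Y]G$. Appendix B shows that $G$ solves (4) at $z=0$ and satisfies

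$$
0<G^{-1}\leq h_\rho,\qquad D\,\mathrm{tr}\,G\leq\mathrm{tr}\,h_\rho,\tag{7}
$$

as well as the stability condition

$$
\mathrm{tr}\,Y\mathcal S[Y]\leq\mathrm{tr}\,(G^{-1}Y)^2\quad\text{for all Hermitian }Y.\tag{8}
$$

It also shows that $\mathcal L$ has spectral radius below one if $e(\rho)>0$, and that

$$
\int E^{-2}\,d\nu_\rho=\infty\quad\text{if }e(\rho)=0.\tag{9}
$$

At $z=0$, Eq. (4) can have further positive solutions. All of them are stationary points of

$$
\mathcal F(\chi)=\mathrm{tr}\ln\big(h_\rho-\mathcal S[\chi]\big)+\frac12\mathrm{tr}\,\chi\mathcal S[\chi].\tag{10}
$$

Let $\chi'\geq\chi>0$ be two different solutions, and let $\lambda_l\geq1$ be the eigenvalues of $\chi^{-1}\chi'$. Subtracting the two equations gives $\mathcal S[Y]=\chi^{-1}-\chi'^{-1}$ for $Y=\chi'-\chi$. Therefore

$$
\mathcal F(\chi')-\mathcal F(\chi)=-\sum_l\ln\lambda_l+\frac12\mathrm{tr}\,(\chi'+\chi)\mathcal S[Y]=\sum_l\big[\sinh(\ln\lambda_l)-\ln\lambda_l\big]>0,\tag{11}
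$$

and

$$
\mathrm{tr}\,(\chi'^{-1}Y)^2-\mathrm{tr}\,Y\mathcal S[Y]=-\sum_l\frac{(\lambda_l-1)^3}{\lambda_l^2}<0.\tag{12}
$$

Thus the larger solution has the larger value of $\mathcal F$, and it violates (8).

## IV. Free Energy

Let $f(E)=T\ln(1-e^{-\beta E})$, with $f=0$ at $T=0$. For a complex function $\Psi$ on $X$ we define

$$
\Phi(\Psi,\rho)=\Psi^\dagger G_\rho^{-1}\Psi+\int f\,d\nu_\rho-g\sum_x\Big(\rho_x^2+\frac12|\Psi_x|^4\Big).\tag{13}
$$

Our main result is the following. *For every $h$, $g>0$, $D(x,y)$, and $T\geq0$, we have almost surely*

$$
\lim_{K\to\infty}\Omega_K=\Omega=\min_\Psi\,\omega(\Psi),\qquad \omega(\Psi)=\sup_{\rho:\ e(\rho)>0}\Phi(\Psi,\rho).\tag{14}
$$

We prove it with two bounds, in the spirit of the approximating Hamiltonian method [15]. The letter $C$ stands for constants independent of $K$.

For $\mathbb H_\rho>0$, let $\Phi_K$ be (13) with $G_\rho$ replaced by $G_K=(\mathbb H_\rho^{-1})^{11}$ and $\int f\,d\nu_\rho$ replaced by $K^{-1}\mathrm{Tr}f(\mathbb H_\rho)$. By (6), $\Phi_K\to\Phi$ at fixed $\rho$, uniformly for bounded $\Psi$. The Schur complement formula reads

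$$
\Psi^\dagger G_K^{-1}\Psi=\min\big\{\phi^\dagger\mathbb H_\rho\phi:\ \phi^1=\Psi\big\},\tag{15}
$$

where $\phi^1$ is the component of $\phi$ in the first orbital. This expression is concave in $\rho$, and so is $\mathrm{Tr}f(\mathbb H_\rho)$, because $f$ is concave. Hence $\Phi$ is strongly concave on the convex set $e(\rho)>0$.

From (7) and $f\leq0$ we get

$$
\Phi(\Psi,\rho)\leq\Psi^\dagger h_\rho\Psi-g\sum_x\Big(\rho_x^2+\frac12|\Psi_x|^4\Big).\tag{16}
$$

Conversely, take a constant $b$ with $e(b)>0$ and choose $\rho=|\Psi|^2+b$. Then (15) is at least $2g\sum_x|\Psi_x|^4$. As $f$ increases, this gives

$$
\Phi(\Psi,|\Psi|^2+b)\geq\sum_x\Big[\frac g2|\Psi_x|^4-2gb|\Psi_x|^2-gb^2+f(e(b))\Big].\tag{17}
$$

The same bound holds for $\Phi_K$, with the lowest eigenvalue of $\mathbb H_b$ in place of $e(b)$.

For bounded $\Psi$, Eq. (16) confines the supremum in (14) to bounded $\rho$, so $\omega$ is continuous by (7). Due to (17) it grows at infinity, and the minimum in (14) exists.

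### A. Lower Bound

We use coherent states with amplitudes $\xi_x=\sqrt K\,\Psi_x$ for the modes $a_{x1}$. The upper symbol $\hat H(\Psi)$ of $\hat H_K$ acts on the remaining modes. It follows from the replacements

$$
a\to\xi,\qquad a^\dagger a\to|\xi|^2-1,\qquad a^{\dagger2}a^2\to|\xi|^4-4|\xi|^2+2.
$$

The Berezin-Lieb inequality, in the form of Ref. [16], states that

$$
\mathrm{Tr}\,e^{-\beta\hat H_K}\leq\int\prod_x\frac{d^2\xi_x}{\pi}\ \mathrm{Tr}'\,e^{-\beta\hat H(\Psi)},\tag{18}
$$

where $\mathrm{Tr}'$ runs over the remaining modes.

With $\tilde n_x=|\xi_x|^2+\sum_{i>1}a^\dagger_{xi}a_{xi}$, the square bracket in (1) has the symbol

$$
\tilde n_x^2-3\tilde n_x-\frac12|\xi_x|^4+|\xi_x|^2+1.
$$

Using $(\tilde n_x-3/2-K\rho_x)^2\geq0$, we obtain for every $\rho$

$$
\hat H(\Psi)\geq\hat B-Kg\sum_x\Big(\rho_x^2+\frac12|\Psi_x|^4\Big)-C(1+|\rho|).\tag{19}
$$

Here $\hat B$ is the second quantization of $\mathbb H_\rho$, with $a_{x1}$ replaced by $\xi_x$.

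Let $\mathbb H_\rho>0$, and let $\mathbb H'$ be its restriction to the orbitals $i>1$. Completing the square in $\hat B$ yields

$$
-T\ln\mathrm{Tr}'e^{-\beta\hat B}=K\Psi^\dagger G_K^{-1}\Psi+\mathrm{Tr}f(\mathbb H').
$$

Since $f$ is negative and increasing, eigenvalue interlacing gives $\mathrm{Tr}f(\mathbb H')\geq\mathrm{Tr}f(\mathbb H_\rho)$. So the integrand of (18) is at most

$$
\exp\big[-\beta K\Phi_K(\Psi,\rho)+\beta C(1+|\rho|)\big],
$$

and we may choose $\rho$ separately for each $\Psi$.

Outside a large ball we take $\rho=|\Psi|^2+b$. By (17), the integrand is there below $\exp[-\beta K(\Omega+\frac g8\sum_x|\Psi_x|^4)]$ for large $K$.

Now fix $\delta>0$. By compactness, the ball is covered by finitely many sets, on each of which a single $\rho$ with $e(\rho)>0$ achieves $\Phi(\Psi,\rho)>\Omega-\delta$. On these sets $\Phi_K$ converges uniformly. The Jacobian $K^{|X|}$ does not affect (3) in the limit, and $\delta$ is arbitrary. Thus $\liminf\Omega_K\geq\Omega$.

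At $T=0$ the same argument applies, because the ground-state energy is at least $\inf_\Psi\inf\mathrm{spec}\,\hat H(\Psi)$.

### B. Optimal Density

In the Bose glass the supremum in (14) lies at $e(\rho)=0$, where a thermal trial state would have macroscopic density fluctuations. We therefore regularize. For $0<\epsilon\leq1$, put

$$
P=\Psi\Psi^\dagger+\epsilon\,1,\qquad\Phi_\epsilon=\Phi+\epsilon\,\mathrm{tr}\,G_\rho^{-1}.
$$

Due to (15), $\Phi_\epsilon$ is still strongly concave in $\rho$. We claim that it attains its maximum at a point with $e(\rho)>0$.

By (7), a maximizing sequence $\rho_k$ is bounded, so we may assume $\rho_k\to\rho$. Suppose that $e(\rho)=0$. Adding a constant $s/2g$ to $\rho_k$, with $0<s<1$, replaces $G_{\rho_k}(0)$ by $G_{\rho_k}(-s)$. We write

$$
\mathrm{tr}\,PG^{-1}=\mathrm{tr}\,Ph_\rho-\mathrm{tr}\,\mathcal S[P]G
$$

and use $\mathcal S[P]\geq\epsilon D$. The first term and the thermal term do not decrease under the shift, so

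$$
\Phi_\epsilon(\Psi,\rho_k+s/2g)-\Phi_\epsilon(\Psi,\rho_k)\geq s\Big[\epsilon D\int\frac{\nu_{\rho_k}(dE)}{(E+s)^2}-C\Big].\tag{20}
$$

By (9) we can fix $s$ such that the bracket has a positive limit for $k\to\infty$. This contradicts the choice of $\rho_k$ and proves the claim.

The maximizer is unique. For bounded $\Psi$ it is bounded uniformly in $\epsilon$, so by (7) the maximum $\omega_\epsilon$ obeys

$$
\omega(\Psi)\leq\omega_\epsilon(\Psi)\leq\omega(\Psi)+C\epsilon.\tag{21}
$$

Differentiating (4) shows that $Y=\partial G^{-1}/\partial\rho_x$ solves $Y=2g\,1_x+\mathcal S[GYG]$, where $1_x$ projects on the site $x$. Consequently

$$
\frac{\partial}{\partial\rho_x}\mathrm{tr}\,PG^{-1}=2g\,\Pi_{xx},\qquad\Pi=\sum_{k\geq0}\mathcal L^k[P]\geq P.
$$

The maximizer therefore satisfies

$$
\rho_x=\Pi_{xx}+\int f'(E)\,A_\rho(dE)_{xx},\tag{22}
$$

where $f'(E)=1/(e^{\beta E}-1)$.

### C. Upper Bound

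We fix $\Psi$ and $\epsilon$ and take $\rho$ from (22). Write $P=\sum_{i=1}^{|X|+1}v_iv_i^\dagger$, where $v_1=\Psi$ and the other $v_i$ are $\sqrt\epsilon$ times the unit vectors. Let $\eta$ have the components $\eta^i=G^{-1}v_i$ in these first orbitals and vanish in all others. For $\phi=\mathbb H_\rho^{-1}\eta$ we have

$$
\phi^1\to\Psi,\qquad\phi^\dagger\mathbb H_\rho\phi\to\mathrm{tr}\,PG^{-1},\qquad\sum_i|\phi^i_x|^2\to\Pi_{xx}.
$$

The first two limits follow from (6). For the third, keep $\eta$ fixed and note that the convex function $\rho'\mapsto\eta^\dagger\mathbb H_{\rho'}^{-1}\eta$ converges to $\mathrm{tr}\,G^{-1}PG^{-1}G_{\rho'}$. Its gradient at $\rho'=\rho$ then converges as well, which is the stated limit multiplied by $-2g$.

As trial state we take the Gibbs state of the ideal gas with Hamiltonian $\mathbb H_\rho$, coherently displaced by $\sqrt K\,\phi$. The occupation matrix $\gamma=f'(\mathbb H_\rho)$ has bounded norm, since $e(\rho)>0$. By (22),

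$$
\langle\hat n_x\rangle/K\to\rho_x,\qquad\langle\hat m_x\rangle/K\to|\Psi_x|^2.
$$

Wick's theorem gives for the variance of $\hat n_x$

$$
\mathrm{Tr}\,[1_x\gamma1_x(1+\gamma)]+K\phi^\dagger1_x(1+2\gamma)1_x\phi=O(K).
$$

The displacement does not change the entropy. With $\langle\hat m_x^2\rangle\geq\langle\hat m_x\rangle^2$, the Gibbs variational principle yields

$$
\Omega_K\leq\frac{\mathrm{Tr}f(\mathbb H_\rho)}K+\phi^\dagger\mathbb H_\rho\phi+g\sum_x\Big[-2\rho_x\frac{\langle\hat n_x\rangle}K+\frac{\langle\hat n_x^2\rangle}{K^2}-\frac{\langle\hat m_x\rangle^2}{2K^2}\Big]+\frac CK.\tag{23}
$$

The right-hand side tends to $\omega_\epsilon(\Psi)$. Choosing a minimizer $\Psi$ of $\omega$ and letting $\epsilon\to0$ in (21), we find $\limsup\Omega_K\leq\Omega$. This completes the proof of (14).

## V. Self-Consistency Equations

*For every minimizer $\Psi$ in (14) there exist a density $n$ with $e(n)\geq0$ and a matrix $\Gamma\geq0$ such that, with $G=G_n$,*

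$$
\big(h+2gn-gn_0-\mathcal S[G]\big)\Psi=0,\qquad n_0(x)=|\Psi_x|^2,\tag{24}
$$

$$
\Gamma=G\,\mathcal S[\Gamma+\Psi\Psi^\dagger]\,G,\qquad q(x)=\Gamma_{xx},\tag{25}
$$

$$
n=n_0+q+n_{\rm th},\qquad n_{\rm th}(x)=\int\frac{A_n(dE)_{xx}}{e^{\beta E}-1},\tag{26}
$$

*and the free energy is*

$$
\Omega=\int f\,d\nu_n-g\sum_x\Big[n^2(x)-\frac12n_0^2(x)\Big].\tag{27}
$$

To prove this, let $\Psi_\epsilon$ minimize $\omega_\epsilon(\Psi')+|\Psi'-\Psi|^2$ over $\Psi'$. From (21) we get $|\Psi_\epsilon-\Psi|^2\leq C\epsilon$.

By strong concavity, the maximizing $\rho$ depends continuously on $\Psi'$. Hence $\omega_\epsilon$ is differentiable, and its derivative can be taken at fixed $\rho$. Denoting the quantities at $\Psi_\epsilon$ by the index $\epsilon$, we obtain

$$
\big(G_\epsilon^{-1}-g|\Psi_\epsilon|^2\big)\Psi_\epsilon=\Psi-\Psi_\epsilon.
$$

The matrix $\Gamma_\epsilon=\Pi-P\geq0$ solves $\Gamma_\epsilon=\mathcal L[\Gamma_\epsilon+P]$ and is bounded due to (22). Together with (7), this shows that along a subsequence $\rho_\epsilon\to n$, $\Gamma_\epsilon\to\Gamma$, and $G_\epsilon\to\tilde G>0$.

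The limit $\tilde G$ solves (4) at $z=0$ and obeys (8). For every $z<0$ we have $G_\epsilon\geq G_{\rho_\epsilon}(z)\to G_n(z)$, so $\tilde G\geq G_n$. Now (12) forces $\tilde G=G_n$.

Finally, the thermal terms converge. Indeed, $f'(E)-T/E$ is continuous at $E=0$, the term $T/E$ contributes $TG_\epsilon$, and $f(E)=o(1/E)$ is uniformly integrable by (7). Equations (24)–(26) follow, and inserting (24) into $\Omega=\Phi(\Psi,n)$ gives (27).

The field $\Psi$ has a direct microscopic meaning. Adding $t\hat m_x$ to (1) adds $t|\Psi_x|^2$ to $\Phi$ and leaves the proof in Section IV intact. As $\Omega_K$ is concave in $t$, we have $\langle\hat m_x\rangle/K\to n_0(x)$ whenever all minimizers share the same $n_0$.

For delta correlation, (25) reduces to

$$
q(x)=D\sum_y|G_{xy}|^2\,[q(y)+n_0(y)].
$$

Replacing $G$ by its local semi-classical form turns (4) and (24)–(26) into the self-consistency equations of Ref. [4].

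## VI. Replica Symmetry

We now return to the replica theory at $T>0$. Its effective potential is derived in Section IV of Ref. [4], before any semi-classical approximation is made. We write it in terms of the mean fields $\mathbf Q_m$ at the Matsubara frequencies $\omega_m$, which are matrices in sites and replicas.

As usual in Parisi's scheme [17], the background $\Psi$ and the density $\Sigma$ are the same for all $\mathcal N$ replicas. Elements between different replicas occur only for $m=0$, because at fixed disorder the replicas are independent and stationary in imaginary time. Up to terms of order $\mathcal N^2$,

$$
\begin{aligned}
\beta V^{(\mathcal N)}_{\rm eff}={}&\mathcal N\beta\Big[\Psi^\dagger h_\Sigma\Psi-g\sum_x\Big(\Sigma_x^2+\frac12|\Psi_x|^4\Big)\Big]-\beta\sum_{\alpha,\alpha'}\Psi^\dagger\mathcal S[\mathbf Q_0^{\alpha\alpha'}]\Psi\\
&+\sum_m e^{i\omega_m0^+}\Big\{\mathrm{Tr}\ln\big(h_\Sigma-i\omega_m-\mathcal S[\mathbf Q_m]\big)+\frac12\mathrm{Tr}\,\mathbf Q_m\mathcal S[\mathbf Q_m]\Big\}.
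\end{aligned}\tag{28}
$$

Let $J_u$ be the block-diagonal replica matrix whose blocks have size $u$ and all entries equal to one. The mean-field equation for $m=0$ is

$$
\mathbf Q_0=\big(h_\Sigma-\mathcal S[\mathbf Q_0]\big)^{-1}+\beta\,\Psi\Psi^\dagger\otimes J_{\mathcal N}.\tag{29}
$$

The $k$-step Parisi ansatz reads

$$
\mathbf Q_0=\chi\otimes1+\beta\sum_{j=0}^k\delta_j\otimes J_{u_j},\qquad\chi>0,\quad\delta_j\geq0,\tag{30}
$$

with $u_0=\mathcal N$ and, in the replica limit, $0<u_1<\dots<u_k<u_{k+1}=1$. The increments $\delta_j$ are arbitrary positive semi-definite site matrices, so the breaking may vary across the trap. Replica symmetry means $\delta_j=0$ for all $j\geq1$.

In replica space, (30) has the eigenvalues

$$
\chi_j=\chi+\beta\sum_{l>j}u_l\delta_l,\qquad j=0,\dots,k,
$$

with multiplicities $\mathcal N(1/u_{j+1}-1/u_j)$. In addition there is the uniform mode with eigenvalue $\chi_0+\mathcal N\beta\delta_0$.

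Since $\mathcal S$ is linear and acts only on sites, (29) decouples in this basis. Each $\chi_j$ solves the same Dyson equation (4) with $\rho=\Sigma$ and $z=0$, and the solutions are ordered, $\chi_0\geq\dots\geq\chi_k>0$. The uniform mode gives, at order $\mathcal N$,

$$
\delta_0=\chi_0\mathcal S[\delta_0]\chi_0+\Psi\Psi^\dagger.
$$

The terms of (28) that contain $\mathbf Q_0$, divided by $\mathcal N$, tend for $\mathcal N\to0$ to

$$
\mathcal F(\chi_k)+\sum_{j=1}^k\frac{\mathcal F(\chi_{j-1})-\mathcal F(\chi_j)}{u_j}+\beta\,\mathcal F'(\chi_0)[\delta_0]-\beta\,\Psi^\dagger\mathcal S[\chi_0]\Psi.\tag{31}
$$

We may use the $\chi_j$, the $u_j$, and $\delta_0$ as independent variables. Stationarity in $u_j$ then requires $\mathcal F(\chi_{j-1})=\mathcal F(\chi_j)$. By (11), this forces $\chi_{j-1}=\chi_j$, that is, $\delta_j=0$.

For continuous or mixed breaking, the $\chi_j$ become a non-increasing family $\chi(u)$ of solutions of (4). The sum in (31) becomes $-\int_0^1u^{-1}d\mathcal F(\chi(u))$. Stationarity under $u\to u+\delta u(u)$ demands $\int\delta u\,u^{-2}d\mathcal F(\chi(u))=0$ for all $\delta u$. So $\mathcal F(\chi(u))$ is constant, and by (11) so is $\chi(u)$.

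We conclude that *every Parisi stationary point of the Hartree-Fock free energy is replica symmetric.* Dropping stationarity in the block sizes does not help. Any solution with $\chi_0\neq\chi_k$ violates the stability condition (8) at the level $\chi_0$, as (12) shows.

The argument uses only the symmetry of $\mathcal S$ and the cyclicity of the trace. It therefore applies also to the semi-classical functional of Ref. [4], with $\mathrm{tr}\to\int dx\,dk/(2\pi)^d$. For $d\leq3$ the integral in (11) stays finite without a cutoff, since its integrand decays like $k^{-6}$. In three dimensions it equals $\int dx\,\Delta Q_0^3/[24\pi(M/2\pi)^3]$. This reproduces the term by which the two replica-symmetric branches differ in Ref. [4].

It remains to identify the replica-symmetric free energy with (14). We set $\Sigma=n$, $\chi=G$, $\delta_0=\Gamma+\Psi\Psi^\dagger$, and $\mathbf Q_m=G_n(i\omega_m)\otimes1$ for $m\neq0$. Then (24)–(26) are precisely the stationarity conditions of (28).

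Moreover,

$$
\mathrm{tr}\ln\big(h_n-z-\mathcal S[G_n(z)]\big)+\frac12\mathrm{tr}\,G_n(z)\mathcal S[G_n(z)]=\int\ln(E-z)\,d\nu_n,
$$

because both sides have the derivative $-\mathrm{tr}\,G_n(z)$ and their difference vanishes for $z\to-\infty$. The standard Matsubara sum turns the right-hand side into $\int f\,d\nu_n$. Hence $V^{(\mathcal N)}_{\rm eff}/\mathcal N\to\Phi(\Psi,n)=\Omega$. The limit (14) is thus the replica-symmetric Hartree-Fock free energy, and it tells us which solution to select.

## VII. Thermodynamic Properties

We insert $Y=\Psi\Psi^\dagger$ into (8) and use $G^{-1}\Psi=gn_0\Psi$ from (24). This gives, at any temperature,

$$
\sum_{x,y}D(x,y)\,n_0(x)n_0(y)\leq\Big[g\sum_xn_0^2(x)\Big]^2.\tag{32}
$$

Assume from now on that $D(x,y)\geq0$. Then either $\Psi=0$ or $g^2\sum_xn_0^2\geq D$.

For delta correlation and lattice spacing $a$, physical units are restored by dividing $g$ and $D$ by $a^d$ and multiplying $n_0$ by $a^d$. The cutoff drops out, and we obtain

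$$
n_0\equiv0\qquad\text{or}\qquad\int dx\,n_0^2(x)\geq\frac D{g^2}.\tag{33}
$$

*The condensate therefore never vanishes continuously, whatever the trap, the temperature, and the dimension.*

At $T=0$ such a jump does occur. We return to lattice units and define the non-interacting band edge $E_0$ by $e(0)=E_0-\mu$.

For $\mu\leq E_0$, Eq. (17) with $b\downarrow0$ and $\omega(0)\leq0$ show that $\Psi=0$.

For $\delta=\mu-E_0>0$, the condition $e(n)\geq0$ implies $n\not\equiv0$. We let $b\downarrow\delta/2g$ in (17) and use $\Omega\leq0$. With $s^2=g^2\sum_xn_0^2/|X|$, the Cauchy-Schwarz inequality gives $s^2/2\leq\delta s+\delta^2/4$, so $s<3\delta$. Hence $\Psi=0$ and $q=n\not\equiv0$ as long as $9|X|\delta^2\leq D$.

For large $\mu$, Eq. (17) yields $\omega(0)\geq-|X|\mu^2/4g-O(\mu)$. On the other hand, (16) gives $\omega(\Psi)\leq-|X|\mu^2/2g+O(\mu)$ for the constant $\Psi=\sqrt{\mu/g}$. So every minimizer has a condensate.

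Let $\mu_c$ be the infimum of the chemical potentials that admit a minimizer $\Psi\neq0$. We have shown that

$$
E_0+\frac13\sqrt{D/|X|}\leq\mu_c<\infty.\tag{34}
$$

For $E_0<\mu<\mu_c$ the system is a Bose glass, and at $\mu_c$ the condensate appears with a jump. For the homogeneous three-dimensional gas such a transition was found in Ref. [3], and Ref. [6] obtained it in a harmonic trap with further approximations. Here it follows for all traps and includes one and two dimensions.

## VIII. Application in 2D

We now pass to the continuum with delta-correlated disorder. As in Ref. [4], we keep the Laplacian in the Gross-Pitaevskii equation (24) and otherwise use the semi-classical propagator $1/[k^2/2M+w(x;z)]$. Equations (4) and (25) become

$$
w=V+2gn-\mu-z-DQ(w),\qquad q=-DQ'(w)\big|_{z=0}\,(q+n_0),\tag{35}
$$

where

$$
Q(w)=\int\frac{d^dk}{(2\pi)^d}\frac1{k^2/2M+w}.
$$

### A. Renormalization

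In two dimensions, a large cutoff energy $E_\Lambda$ gives $Q=(M/2\pi)\ln(E_\Lambda/w)$. The divergent part is independent of position, frequency, and density. It is the logarithmic band-edge shift known from a single particle in white noise [18]. We define

$$
\varepsilon=\frac{MD}{2\pi},\qquad\mu_R=\mu+\varepsilon\Big(1+\ln\frac{E_\Lambda}\varepsilon\Big),\qquad\mu_r(x)=\mu_R-V(x)-2gn(x),\tag{36}
$$

and let $E_\Lambda\to\infty$ at fixed $\mu_R$. With $w=\varepsilon y$, the first equation in (35) takes the cutoff-free form

$$
y-1-\ln y=-\frac{\mu_r(x)+z}{\varepsilon}.\tag{37}
$$

Since $-DQ'=1/y$, the stability condition (8) selects the root $y\geq1$ at $z=0$. This root exists for $\mu_r\leq0$ and is given by the Lambert function, $y(x)=-W_{-1}(-e^{\mu_r/\varepsilon-1})$.

### B. Density of States

For $z=E+i0$ above the local edge $-\mu_r$, we write $y=|y|e^{-i\theta}$ with $0<\theta<\pi$. The imaginary part of (37) gives $|y|=\theta/\sin\theta$, and the real part gives

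$$
E(\theta)=-\mu_r+\varepsilon\Big(1-\theta\cot\theta+\ln\frac\theta{\sin\theta}\Big).\tag{38}
$$

This function increases from $-\mu_r$ to infinity. The local density of states is $\mathrm{Im}\,Q/\pi=M\theta/2\pi^2$.

### C. Self-Consistency Equations

We insert this density of states into (26) and (27) and integrate by parts. With $n=n_0+q+n_{\rm th}$, the two-dimensional theory reads

$$
\Big[-\frac\Delta{2M}+\varepsilon y-gn_0\Big]\sqrt{n_0}=0,\qquad(y-1)\,q=n_0,\tag{39}
$$

$$
n_{\rm th}=-\frac{MT}{2\pi^2}\int_0^\pi d\theta\,\ln\big(1-e^{-\beta E(\theta)}\big),\tag{40}
$$

$$
\Omega=\int d^2x\Big\{-gn^2+\frac g2n_0^2-\frac{MT^2}{2\pi^2}\int_0^\pi d\theta\,\mathrm{Li}_2\big(e^{-\beta E(\theta)}\big)\Big\}.\tag{41}
$$

All expressions are finite, so the single subtraction (36) renormalizes the theory. For $D\to0$ they reduce to the clean Hartree-Fock equations.

### D. Quantum Phase Transition

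At $T=0$, $V=0$, and $\mu_R>0$ there are two kinds of uniform solutions. The Bose glass has $y=1$ and $n=q=\mu_R/2g$. The superfluid has $y>1$ and, with $B=y-1-\ln y$,

$$
gn_0=\varepsilon y,\qquad gn=\frac{\varepsilon y^2}{y-1},\qquad\frac{\mu_R}\varepsilon=\frac{2y^2}{y-1}-B.
$$

At equal $\mu_R$, the free energy density of the glass exceeds that of the superfluid by $\varepsilon^2R(y)/g$, where

$$
R(y)=\frac{By^2}{y-1}-\frac{B^2}4-\frac{y^2}2,\qquad R'(y)=\frac{B\,(y^3-y^2-3y+1)}{2y(y-1)^2}.\tag{42}
$$

The cubic has a single root above $1$. So $R$ first decreases from $R(1^+)=-1/2$ and then increases. As $R(4)<0<R(4.1)$, it has exactly one zero, $y_c\approx4.05$. Among uniform solutions, the transition therefore takes place at

$$
\mu_R\approx9.1\,\frac{MD}{2\pi},\tag{43}
$$

where the condensate fraction jumps from $0$ to $1-1/y_c\approx0.75$.

## IX. Application in 1D

In one dimension $Q=\sqrt{M/2w}$ is finite. We now put

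$$
\varepsilon=(MD^2/8)^{1/3},\qquad w=\varepsilon y^2,\qquad\mu_r=\mu+3\varepsilon-V-2gn.
$$

Then (35) becomes the cubic equation of the self-consistent Born approximation [4,19],

$$
y^2+\frac2y-3=-\frac{\mu_r+z}\varepsilon.\tag{44}
$$

Since $-DQ'=y^{-3}$, stability selects the root $y\geq1$ at $z=0$, independently of the trap.

Above the edge we set $r=\mathrm{Re}\,y\in(0,1)$. The imaginary part of (44) gives $|y|^2=1/r$, and the real part gives

$$
E(r)=-\mu_r+\varepsilon\,(3+1/r-4r^2).
$$

The local density of states is $(2\varepsilon/\pi D)\sqrt{r-r^4}$. At any temperature we thus obtain

$$
\Big[-\frac1{2M}\frac{d^2}{dx^2}+\varepsilon y^2-gn_0\Big]\sqrt{n_0}=0,\qquad(y^3-1)\,q=n_0,\tag{45}
$$

$$
n_{\rm th}=\frac{2\varepsilon^2}{\pi D}\int_0^1dr\,\frac{(8r+r^{-2})\sqrt{r-r^4}}{e^{\beta E(r)}-1},\tag{46}
$$

together with $n=n_0+q+n_{\rm th}$.

## X. Conclusions and Outlook

We have shown that the replica-symmetric Hartree-Fock theory of dirty bosons is the exact $K\to\infty$ limit of the Hamiltonian (1), with the trap treated without approximation. Its self-consistency equations always possess a solution with $q\geq0$, and the min-max principle (14) selects the physical one. No Parisi solution breaks replica symmetry, and the two-dimensional divergence is removed by a shift of the chemical potential. This answers the two questions raised in Ref. [4].

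These results concern the Hartree-Fock theory and the limit $K\to\infty$. They do not exclude replica-symmetry breaking at $K=1$. Nor do they imply a first-order transition there, since Hartree-Fock theory gives a discontinuous onset of condensation even without disorder [3]. Furthermore, (14) is proved on finite lattices of arbitrary spacing. The continuum formulas of Sections VIII and IX rest on the same semi-classical approximation as Ref. [4], and we have not estimated its error. A natural next step is to use $1/K$ as an expansion parameter for corrections to the Hartree-Fock theory.

## Appendix A: Disorder Potential

We factorize $D(x,y)=\sum_sc_s(x)c_s(y)$ with real functions $c_s$, regarded as diagonal matrices. Then $U=\sum_sc_s\otimes W_s$ with independent GUE matrices $W_s$, whose entries have variance $1/K$. Furthermore, $\mathcal S[Y]=\sum_sc_sYc_s$, which implies the properties of $\mathcal S$ stated in Section III.

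Let $\mathfrak h_\rho=h_\rho\otimes1+\sum_sc_s\otimes w_s$, where the $w_s$ are free standard semicircular elements. We use three published results.

1. The partial trace of $(\mathfrak h_\rho-z)^{-1}$ is the solution $G_\rho(z)$ of (4) [14]. So $A_\rho$ is the partial trace of the spectral measure of $\mathfrak h_\rho$, and the spectrum of $\mathfrak h_\rho$ is the support of $\nu_\rho$.
2. Almost surely, the normalized trace of each polynomial in the $W_s$ converges to the trace of the same polynomial in the $w_s$ [20,21].
3. Almost surely, for each $\delta>0$ and all large $K$, the spectrum of $\mathbb H_\rho$ lies within $\delta$ of the spectrum of $\mathfrak h_\rho$ [21].

With polynomial approximation, they give the first limit in (6), the boundedness of $U$, and the convergence of the lowest eigenvalue.

For the second limit in (6), it suffices to take $\varphi$ bounded and Lipschitz. The law of $U$ is invariant under unitary rotations of the orbitals. Hence the mean of $\varphi(\mathbb H_\rho)^{ij}$ is $\delta_{ij}$ times the mean of $K^{-1}\sum_l\varphi(\mathbb H_\rho)^{ll}$. Each entry of $\varphi(\mathbb H_\rho)$ is a Lipschitz function of the $W_s$ in the Hilbert-Schmidt norm, with a constant independent of $K$. By Gaussian concentration, a deviation $\delta$ from the mean has probability at most $Ce^{-K\delta^2/C}$. The Borel-Cantelli lemma then gives almost sure convergence. Using countable dense sets of $\rho$ and $\varphi$, one null set serves for all of them.

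Finally, $\mathfrak h_\rho$ is affine in $\rho$. Therefore $A_\rho$ is weakly continuous, and $e(\rho)$ is concave and Lipschitz. For $e(\rho)>0$, the matrix $G_\rho$ is analytic in $\rho$, and $\partial_{\rho_x}\int f\,d\nu_\rho=2g\int f'\,(dA_\rho)_{xx}$.

## Appendix B: Stability of the Dyson Equation

The following argument is of the Perron-Frobenius type familiar from Ref. [22].

For real $z<e(\rho)$, Eq. (5) shows that $G(z)$ is positive and increasing in $z$. In $G^{-1}+\mathcal S[G]=h_\rho-z$, both terms on the left are positive, and $\mathrm{tr}\,\mathcal S[G]=D\,\mathrm{tr}\,G$. So $G(z)$ and its inverse stay bounded up to the edge, and (7) follows.

Differentiating (4) with respect to $z$ gives

$$
G'=G^2+\mathcal L[G'],\qquad G'=\int\frac{A_\rho(dE)}{(E-z)^2}>0.
$$

Hence $\mathcal L[G']\leq(1-c)G'$ with $c=\|G^{-1}\|^{-2}\|G'\|^{-1}>0$. The map $\mathcal L$ preserves positivity, and every Hermitian matrix lies between $-tG'$ and $tG'$ for some $t$. Thus the spectral radius of $\mathcal L$ is at most $1-c$.

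Moreover, $\mathcal L$ is self-adjoint for the scalar product $(Y,Y')=\mathrm{tr}\,G^{-1}YG^{-1}Y'$, and $(Y,\mathcal L[Y])=\mathrm{tr}\,Y\mathcal S[Y]$. This proves (8) for $e(\rho)>0$, and by continuity also for $e(\rho)=0$.

Suppose now that $e(\rho)=0$ and that (9) fails. Then $G'$ stays bounded for $z\uparrow0$, so $c$ stays away from zero and $1-\mathcal L$ is invertible at $z=0$. The implicit function theorem, applied to (4), continues $G(z)$ analytically through $z=0$ with Hermitian values on the real axis. By Stieltjes inversion, $\nu_\rho$ then vanishes near $0$. This contradicts $e(\rho)=0$ and proves (9).
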